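\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem*{fact}{Fact}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}

\begin{document}

\title[Totally invariant hypersurfaces are hyperplanes]
{A one-page proof that totally invariant hypersurfaces are hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an endomorphism of $\PP^n_{\CC}$ of degree greater than one, and let $V$ be an irreducible hypersurface with $f^{-1}(V)=V$. We give an elementary proof that $V$ is a hyperplane. It uses the chain rule, unique factorization, and the fact that the forms defining $f$ are a regular sequence. The case $n=3$ gives Zhang's theorem on invariant surfaces in $\PP^3$, without its four possible exceptions.
\end{abstract}

\maketitle

\section{Introduction}

An endomorphism $f=[F_0:\dots:F_n]$ of $\PP^n$ is given by forms of a common degree $q$ with no common zero, and $\deg f=q^n$. A subvariety $V$ is \emph{totally invariant} if $f^{-1}(V)=V$ as sets.

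Zhang \cite[Theorem 1.1]{Z} proved that an irreducible surface in $\PP^3_{\CC}$ which is totally invariant under an endomorphism of degree $>1$ is either a plane or one of four explicit singular cubics. His theorem follows from the case $k=\CC$, $n=3$ of the next statement.

\begin{theorem}
Let $k$ be an algebraically closed field, and let $f\colon\PP^n_k\to\PP^n_k$ be an endomorphism given by forms of degree $q\ge2$, where $q\neq0$ in $k$. Then every irreducible hypersurface $V$ with $f^{-1}(V)=V$ is a hyperplane.
\end{theorem}

\subsection*{Previous results}
Over $\CC$ this statement is known. Plane curves were treated by Forn\ae ss--Sibony \cite{FS} and Cerveau--Lins Neto \cite{CL}, and smooth hypersurfaces by Cerveau--Lins Neto \cite{CL} and Beauville \cite{B}.

Zhang's proof starts from a reduction to singular cubics due to Nakayama--Zhang \cite{NZ}, and then works through the classification of cubic and Gorenstein del Pezzo surfaces. H\"oring \cite{H} removed the four exceptions, using log canonicity of $(\PP^n,V)$, Chern classes of logarithmic differentials, and earlier results in degrees two and four. Mabed \cite{Mab} treated hypersurfaces with isolated singularities. Broustet--H\"oring \cite{BH} treated normal hypersurfaces, and all hypersurfaces in $\PP^4$.

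The strongest results are in two recent preprints, which prove linearity in every dimension and codimension, in characteristic zero.
\begin{itemize}
\item The proof presented by Luo and Meng \cite{LM} analyses the local algebras of a general fibre over $V$ with the Scheja--Storch socle theorem. Grothendieck residues then give a Cayley--Bacharach relation on that fibre. Serre vanishing and duality lift the relation to a section of a twisted canonical sheaf of $V$, and an intersection count finishes the proof.
\item Matsuzawa and Yoshikawa \cite{MY} use a Bott vanishing theorem for relative Du Bois complexes. They also describe all reducible totally invariant sets.
\end{itemize}

\subsection*{What is new}
The contribution of this note is the proof. We differentiate the invariance equation for the polynomial $P$ defining $V$. If $V$ is not a hyperplane, a few cancellations show that $P$ divides a product of two nonzero forms of smaller degree, which is absurd.

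The argument uses no cohomology, residues, duality, intersection theory or classification. It requires no study of the singularities of $V$ or of the local structure of $f$, and it has no case distinctions. It also works unchanged in characteristic prime to $q$, whereas the theorems of \cite{LM,MY} are stated in characteristic zero. We do not treat higher codimension.

Two ingredients already appear in \cite{LM}. The forms $u_0,u_1$ below are the codimension-one case of their Jacobian determinant $\Theta$. They also construct an auxiliary form whose degree is independent of $q$, and then make $q$ large by iterating $f$. Here the auxiliary forms come directly from the chain rule, and the contradiction comes from unique factorization.

\subsection*{The tool}
Put $S=k[x_0,\dots,x_n]$. Besides the Nullstellensatz and unique factorization in $S$, we use one textbook fact, which goes back to Macaulay.

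\begin{fact}
If $n+1$ forms of positive degree in $S$ have no common zero in $\PP^n$, then each of them is a nonzerodivisor modulo the ideal generated by any subset of the others.
\end{fact}

Indeed, the forms are a system of parameters of the regular local ring of $S$ at the origin, so they are a regular sequence there in any order \cite[Theorems 17.4 and 17.8]{Mat}. For a homogeneous ideal $I$, the ring $S/I$ embeds in its localization at the origin, so the same holds in $S$.

\section{Proof of the theorem}

Let $V=\{P=0\}$, with $P$ an irreducible form of degree $d$, and write $P_j=\partial P/\partial x_j$. Replacing $f$ by an iterate, we may assume that
\[
q>2d-2 .
\]
Suppose that $V$ is not a hyperplane, so that $d\ge2$.

\subsection*{Step 1. Setup}
The cone $\{P=0\}\subset k^{n+1}$ is not a linear subspace, so it is not closed under addition. Its smooth points are dense, so two of them have their sum outside the cone. These two vectors are linearly independent, and we take them as the first two basis vectors $e_0,e_1$. Thus
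\[
P(e_i)=0,\qquad \nabla P(e_i)\ne0\quad(i=0,1),\qquad P(e_0+e_1)\ne0 .
\]
Let $F=(F_0,\dots,F_n)$ define $f$ in these coordinates. The form $P(F)$ has degree $dq$ and the same zeros as $P$, so
\begin{equation}\label{inv}
P(F)=cP^q\qquad\text{for some } c\in k^*.
\end{equation}

We compute in the graded ring $R=S/(F_2,\dots,F_n)$. It has three properties.
\begin{itemize}
\item[(a)] The map $S\to R$ is injective in degrees less than $q$.
\item[(b)] $F_0$ is a nonzerodivisor in $R$ and in $R/(F_1)$, and $F_1$ is a nonzerodivisor in $R/(F_0)$.
\item[(c)] $P$ is a nonzerodivisor in $R$.
\end{itemize}
Here (a) is clear, and (b) is the Fact applied to $F_0,\dots,F_n$. For (c), apply the Fact to $P,\,F_0-F_1,\,F_2,\dots,F_n$. A common zero of these forms would be a point of $V$ mapped by $f$ to $[e_0+e_1]\notin V$, so there is none.

\subsection*{Step 2. Differentiate}
The $F_j$ are linearly independent, since any $n$ forms of positive degree have a common zero in $\PP^n$. Hence the two forms
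\[
H_i=\sum_j P_j(e_i)\,F_j\qquad(i=0,1)
\]
are nonzero. Choose $v\in k^{n+1}$ with $H_0(v)H_1(v)\neq0$. Put $D=\sum_j v_j\,\partial/\partial x_j$ and $u_i=DH_i$. Euler's formula gives $u_i(v)=qH_i(v)\neq0$, so $u_0$ and $u_1$ are nonzero forms of degree $q-1$.

Apply $D$ to \eqref{inv} and multiply by $P$:
\[
P\sum_j P_j(F)\,DF_j=q\,P(F)\,DP .
\]
In $R/(F_1)$ we have $F=F_0e_0$, so $P_j(F)=F_0^{d-1}P_j(e_0)$ and $P(F)=0$. The identity therefore becomes $F_0^{d-1}Pu_0=0$, and (b) gives $Pu_0=0$ in $R/(F_1)$. Symmetrically, $Pu_1=0$ in $R/(F_0)$. So there are forms $A,B\in S$ of degree $d-1$ with
\begin{equation}\label{AB}
Pu_0=AF_1,\qquad Pu_1=BF_0\qquad\text{in }R .
\end{equation}
The left-hand sides are nonzero by (a) and (c). Hence $A\ne0$ and $B\neq0$.

\subsection*{Step 3. Factor}
By \eqref{AB},
\[
Au_1F_1=Pu_0u_1=Bu_0F_0\qquad\text{in }R .
\]
Since $F_1$ is a nonzerodivisor in $R/(F_0)$, we get $Au_1=CF_0$ in $R$ for some form $C$ of degree $d-2$. Then
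\[
ABF_0=APu_1=PCF_0\qquad\text{in }R ,
\]
and we may cancel $F_0$ by (b). The forms $AB$ and $PC$ have degree $2d-2<q$, so (a) gives
\[
AB=PC\qquad\text{in }S .
\]
Thus the irreducible form $P$ of degree $d$ divides a product of two nonzero forms of degree $d-1$. This contradiction proves the theorem. \qed

\section{Remarks}

\noindent\textbf{1.} For a reducible $P$, the computation can be seen to find factors. Take $P=x_0x_1$ and $F_j=x_j^q$. Then $u_0=qv_1x_1^{q-1}$ and $u_1=qv_0x_0^{q-1}$, so
\[
A=qv_1x_0,\qquad B=qv_0x_1,\qquad C=q^2v_0v_1 .
\]

\noindent\textbf{2.} For $f$ as in the theorem, every totally invariant hypersurface is a union of hyperplanes. Indeed, $f$ permutes its irreducible components, so each of them is totally invariant under an iterate of $f$.

\medskip
\noindent\textbf{3.} The hypothesis $q\ne0$ in $k$ was used only to ensure that $u_0,u_1\neq0$. It cannot be dropped. In characteristic $p$, every hypersurface defined over $\mathbb F_p$ is totally invariant under $[x_0^p:\dots:x_n^p]$.

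\end{document}
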